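\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\one{{\mathbf 1}}
\def\eps{\varepsilon}

\begin{document}

\title[An Orlicz Space Lower Bound]
{An Orlicz Space Lower Bound \\ For Lacunary Spherical Maximal Averages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $d\ge2$, and let $\sigma$ be normalized surface measure on $S^{d-1}$.
The spherical means and the lacunary spherical maximal operator are
\begin{equation}
A_sf(x)=\int_{S^{d-1}}f(x-s\omega)\,d\sigma(\omega),
\qquad Mf=\sup_{k\in\Z}A_{2^k}|f|.
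\end{equation}
How much integrability of $f$ is needed to ensure that $A_{2^k}f\to f$
almost everywhere as $k\to-\infty$?
It was recently shown that $f\in L^1$ is not enough.
We prove an explicit necessary condition, valid in every dimension.

\begin{notation}
$\exp_k$ is the $k$-fold iterate of $t\mapsto2^t$, and $\log^*t$ is the least
$k\ge0$ for which $t\le\exp_k(1)$. We write
\[ \phi(t)=\log(2+\log^*t). \]
Throughout, $n=d-1$, and $c,C$ are positive constants depending only on $d$.
\end{notation}

\begin{theorem}\label{thm:main}
For every sufficiently small $\alpha>0$ there is a finite union of cubes
$E\subset\R^d$, of positive measure, such that
\begin{equation}\label{mainbound}
|\{x: M\one_E(x)>\alpha\}|\ge c\,\alpha^{-1}\phi(\alpha^{-1})\,|E|.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:diverge}
Let $\Psi:[0,\infty)\to[1,\infty)$ be nondecreasing, and suppose that
$\liminf_{t\to\infty}\Psi(t)/\phi(t)=0$. Then no constant multiple of
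$\int|f|\Psi(|f|)$ majorizes $|\{Mf>1\}|$ for all $f$. Moreover, there is a
compactly supported $f\ge0$ with $\int f\Psi(f)<\infty$ such that
\[
\limsup_{k\to-\infty}A_{2^k}f(x)=\infty\quad\text{for almost every }x\in[0,1]^d.
\]
\end{theorem}

Thus nothing weaker than $L\log\log^*L$ suffices for convergence.

The operator $M$ is bounded on $L^p$ for $p>1$ \cite{calderon}.
Christ \cite{christrough} proved that it maps $H^1$ to weak $L^1$.
He recorded the question of weak type $(1,1)$ in \cite{christsparse}, where that
inequality is proved for certain sparse discrete averages.
Seeger, Tao and Wright \cite{stw} obtained a weak type estimate on $L\log\log L$.
Cladek and Krause \cite{ck} proved the upper bound corresponding to
\eqref{mainbound} with $\log\log\log$ in place of $\phi$, and a slightly
weaker bound for general functions.

In the negative direction, Lai and Liu \cite{ll} have shown that $M$ is not of
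restricted weak type $(1,1)$, that the weak type constant for $N$ consecutive
dyadic radii is at least $c\log N$, and that the means of an integrable function
can diverge almost everywhere. Their parameters are chosen by limiting arguments,
and their theorems give no upper bound for the heights of the examples.
Such a bound is the new content of Theorem~\ref{thm:main}.
Our results fall short of determining the optimal Orlicz class:
a large gap remains between $\log\log^*$ and $\log\log\log$.

The plan of the proof is that of \cite{ll}. One alternately concentrates a
density, as seen from the directions not yet used, and sets aside a periodic set
of directions which serves many radii at once. The use of random sampling is also
taken from \cite{ll}. In place of the random projection estimates and the
induction on dimension of that paper, we use one explicit family of lines, first
in the space of directions and then in $\R^d$. The cost of each stage is then at
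most five exponentials.

\begin{notation}
Let $D=[0,2^{-d})^n$ and $\omega(v)=(v,\sqrt{1-|v|^2})$. For $U\subset D$ set
\[ T_s^Uf(x)=\int_Uf(x-s\omega(v))\,dv. \]
A \emph{density} is a nonnegative function of integral $1$, supported in the
unit ball of $\R^d$. Let $\Lambda$ be a power of $2$.
A density has \emph{complexity} at most $\Lambda$ if it is $\Lambda$-Lipschitz;
it is then bounded by $\Lambda$. A subset of $D$ has complexity at most $\Lambda$
if it is a union of dyadic cubes of side $1/\Lambda$.
\end{notation}

If $f$ is a density and $s\ge8$, then $T_s^Uf\le CA_sf$ and $\int T_s^Uf=|U|$.
The function $T_s^Uf$ is supported in the shell $\big||x|-s\big|\le1$, which has
volume at most $Cs^n$.

The main step is the following proposition. It concentrates the averages over a
fixed fraction of a prescribed set of directions, while hardly changing the
averages over directions outside that set.

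\begin{proposition}\label{prop:concentrate}
Let $\Lambda$ be a sufficiently large power of $2$, let $1\le\Gamma\le\Lambda$,
and let $U\subset D$ have complexity at most $\Lambda$. There are sets
$V\subset U$ and $W\subset D$, with $|V|\ge c|U|$ and $|W|\le C/\Lambda$, for
which the following holds.

Let $f$ be a density of complexity at most $\Lambda$, supported in $B(0,\frac34)$.
There is a random density $g$ of complexity at most $\exp_4(\Lambda)$, supported
within distance $1/\Lambda$ of the support of $f$, such that for
$8\le s\le\Lambda$,
\begin{align}
|\{T_s^Vg>0\}|&\le Cs^n/\Gamma\quad\text{almost surely},\label{support}\\
\E\|T_s^{U\setminus W}(g-f)\|_2^2&\le C\Gamma/s^n,\label{energy}\\
\E\|T_s^P(g-f)\|_1&\le C/\Lambda
\quad\text{for every measurable }P\subset D\setminus U.\label{protect}
\end{align}
\end{proposition}

We deduce the theorems from it in \S\ref{sec:analysis}, and prove it in
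\S\ref{sec:construction}.

\section{Analysis of the maximal operator}\label{sec:analysis}

The next lemma is a quantitative version, for dyadic radii, of the selection of
directions in \cite{ll}. Write $x=(x',x_d)\in\R^n\times\R$.

\begin{lemma}\label{lemma:select}
Let $L\ge1$ be an integer, and let $R\ge8$ and $\Lambda\ge2^LR$ be powers of $2$,
with $\Lambda$ sufficiently large. Let $U\subset D$ and the density $g$ have
complexity at most $\Lambda$. There are a set $P\subset U$, independent of $g$,
and a density $\tilde g$ supported in the support of $g$, with these properties.
Both have complexity at most $2^\Lambda$, and $|P|=2^{-nL}|U|$.
If $U'\subset D$ has complexity at most $\Lambda$ and $s\in[8,\Lambda]$ is a power
of $2$, then
\begin{equation}\label{unchanged}
\|T_s^{U'}(\tilde g-g)\|_1\le C/\Lambda.
\end{equation}
If $s=2^lR$ with $0\le l<L$, and $a\ge1/\Lambda$, then
\begin{equation}\label{selected}
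|\{T_s^P\tilde g>ca\}|\ge2^{-nl}\,|\{T_s^Ug>a2^{n(L-l)}\}|.
\end{equation}
\end{lemma}

\begin{proof}
Fix a compactly supported Lipschitz function $\chi\ge0$ on $\R^n$, with
$\int\chi=1$ and $\chi\ge c$ on $[-1,1]^n$. Let $\nu=\Lambda^{d+3}$, and define
\[
w(y')=2^{nL}\sum_{k\in2^L\Z^n}\chi(\nu y'-k),\qquad
Q=\{v:\nu Rv\in[0,2^{-L})^n+\Z^n\}.
\]
Put $P=U\cap Q$ and $\tilde g=gw/\int gw$.
The function $w$ has period $2^L/\nu$ in each variable and has mean $1$, so
$\int gw=1+O(\Lambda^{-d-1})$. The complexities of $P$ and $\tilde g$ are at most
$\Lambda^C\le 2^\Lambda$, and $|P|=2^{-nL}|U|$.

Let $s\in[8,\Lambda]$ be a power of $2$, and divide $D$ into dyadic cubes $I$ of
side $2^L/(\nu s)$. On each $I$, the function $v\mapsto w(x'-sv)$ has mean $1$,
while $g(x-s\omega(v))$ varies by $O(\Lambda^{-d-1})$. Hence
$|T_s^{U'}(gw-g)|\le C\Lambda^{-d-1}$ everywhere.
Integration over the shell gives \eqref{unchanged}.

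Now let $s=2^lR$, and suppose that
\begin{equation}\label{pattern}
\nu x'\in[0,1]^n+2^l\Z^n.
\end{equation}
In terms of $z=\nu sv$, the set $Q$ is $Z=[0,2^{l-L})^n+2^l\Z^n$, which is
invariant under $2^L\Z^n$. Therefore
\[
\frac1{|I|}\int_{I\cap Q}w(x'-sv)\,dv=\int_Z\chi(\nu x'-z)\,dz\ge c2^{n(l-L)}.
\]
Multiply by the minimum of $g(x-s\omega(v))$ over $I$, and sum over $I\subset U$,
to get
\begin{equation}\label{pointwise}
T_s^P\tilde g(x)\ge c2^{n(l-L)}\big(T_s^Ug(x)-C\Lambda^{-d-1}\big).
\end{equation}
Finally, tile $\R^d$ by dyadic cubes of side $2^l/\nu$. On each of them $T_s^Ug$
varies by $O(\Lambda^{-d-1})$, and \eqref{pattern} holds on a fraction $2^{-nl}$
of its volume. Applying \eqref{pointwise} in those cubes which meet
$\{T_s^Ug>a2^{n(L-l)}\}$ gives \eqref{selected}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L$ be a large integer, and set
\[
K=2^{nL-1},\quad R_k=2^{(k+3)L},\quad\Gamma_k=R_{k+1}^n,\quad
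\Lambda_0=R_K^n,\quad\Lambda_{k+1}=\exp_5(\Lambda_k).
\]
We will use the $KL$ radii $2^lR_k$ with $0\le k<K$ and $0\le l<L$. Note that
\begin{equation}\label{errors}
\sum_k\Lambda_k^{-1}\le2\Lambda_0^{-1}\le2^{1-3nL}.
\end{equation}

Let $U_0=D$, and let $f_0$ be a fixed Lipschitz density supported in
$B(0,\frac12)$. Suppose that $k<K$, and that $U_k$ and $f_k$ have been constructed,
with complexities at most $\Lambda_k$. Conditionally on all earlier choices, apply
Proposition~\ref{prop:concentrate} to $\Lambda_k,\Gamma_k,U_k,f_k$, to obtain
$V_k,W_k,g_k$. Then apply Lemma~\ref{lemma:select} to $U_k,g_k$, with $R=R_k$ and
$\Lambda=\exp_4(\Lambda_k)$, to obtain $P_k$ and $f_{k+1}=\tilde g_k$.
Set $U_{k+1}=U_k\setminus P_k$.

By \eqref{errors}, all supports remain in $B(0,\frac34)$.
The sets $U_k,V_k,W_k,P_k$ are not random. Since
$|U_k|=(1-2^{-nL})^k|D|\ge\frac12|D|$, we have $|V_k|\ge c_1$ for some
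$c_1=c_1(d)>0$.

Fix $s=2^lR_k$. The sets $U_i$ decrease, so positivity and telescoping give
$T_s^{U_k}g_k\le F+F'$, where
\begin{align*}
F&=T_s^Df_0+\sum_{i\le k}\big|T_s^{U_i\setminus W_i}(g_i-f_i)\big|,\\
F'&=\sum_{i\le k}\big|T_s^{U_i\cap W_i}(g_i-f_i)\big|
+\sum_{i<k}\big|T_s^{U_i}(f_{i+1}-g_i)\big|.
\end{align*}
Since $T_s^Df_0\le Cs^{-n}$, we have $\|T_s^Df_0\|_2^2\le Cs^{-n}$.
The $\Gamma_i$ increase geometrically. Hence \eqref{energy} and Minkowski's
inequality give the first of the bounds
\[
\E\|F\|_2^2\le C\Gamma_k/s^n,\qquad\E\|F'\|_1\le C2^{-3nL}.
\]
The second follows from $|W_i|\le C/\Lambda_i$, \eqref{unchanged} and
\eqref{errors}.

Let $G=\min(T_s^{V_k}g_k,F)$. Then $G\ge T_s^{V_k}g_k-F'$, so $\E\int G\ge c_1/2$.
By \eqref{support}, there is a constant $a=a(d)>0$ such that the integral of $G$
over $\{G\le a\Gamma_k/s^n\}$ is at most $c_1/4$. By Cauchy--Schwarz,
\[
(c_1/4)^2\le\E\|F\|_2^2\cdot\E|\{G>a\Gamma_k/s^n\}|.
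\]
Now $\Gamma_k/s^n=2^{n(L-l)}$ and $G\le T_s^{U_k}g_k$. Thus
\[
\E|\{T_s^{U_k}g_k>a2^{n(L-l)}\}|\ge c2^{-n(L-l)}.
\]
By \eqref{selected}, there is $c_2=c_2(d)>0$ for which
\[
\E|\{T_s^{P_k}f_{k+1}>2c_2\}|\ge c2^{-nL}.
\]

This bound survives the later stages. For $i>k$ the set $P_k$ is disjoint from
$U_i$ and has complexity at most $\Lambda_i$. So \eqref{protect},
\eqref{unchanged} and \eqref{errors} yield
\[
\E\|T_s^{P_k}(f_K-f_{k+1})\|_1\le C2^{-3nL}.
\]
By Chebyshev's inequality, $\E|\{T_s^{P_k}f_K>c_2\}|\ge c2^{-nL}$.

The shells belonging to our $KL$ radii are pairwise disjoint, and
$KL2^{-nL}=L/2$. Consequently some realization $f$ of $f_K$ satisfies
\begin{equation}\label{densitybound}
\int f=1,\qquad 0\le f\le\Lambda_K,\qquad|\{\max_sA_sf>2c_3\}|\ge cL,
\end{equation}
where $c_3=c_3(d)>0$ and $s$ runs over those radii.

We have $\log^*\Lambda_K\le5K+nL(K+3)\le C^L$. Given a small $\alpha>0$, let
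$\lambda=c_3/\alpha$, and choose the largest $L$ for which $\Lambda_K\le\lambda$.
Then $\log^*\lambda\le C^{L+1}$, so $L\ge c\phi(\alpha^{-1})$.

It remains to replace $f$ by a multiple of a characteristic function.
In each dyadic cube $I$ of side $2^{-r}$ take the concentric cube of volume
$\lambda^{-1}\int_If$, and let $E_r$ be the union of these cubes. Then
$\lambda|E_r|=1$. The functions $\lambda\one_{E_r}-f$ are bounded in $L^2$, and
their Fourier transforms tend to zero locally uniformly as $r\to\infty$.
Since $\widehat\sigma$ vanishes at infinity,
$\|A_s(\lambda\one_{E_r}-f)\|_2\to0$ for each $s$. For large $r$,
\eqref{densitybound} therefore gives
\[
|\{\max_sA_s\one_{E_r}>\alpha\}|\ge cL\ge c\alpha^{-1}\phi(\alpha^{-1})|E_r|.
\qedhere
\]
\end{proof}

The passage to divergence uses random translates, as in Stein \cite{stein}.

\begin{proof}[Proof of Theorem~\ref{thm:diverge}]
The first assertion follows from Theorem~\ref{thm:main} by taking
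$f=\alpha^{-1}\one_E$.

For the second, choose large numbers $\lambda_i\ge i^2$ with
$\Psi(\lambda_i)\le2^{-i}\phi(\lambda_i)$. Let $\alpha_i=i/\lambda_i$, so that
$\phi(\alpha_i^{-1})\ge c\phi(\lambda_i)$. The proof of Theorem~\ref{thm:main}
used only finitely many radii. After dilation by a power of $2$, it provides sets
$E_i,X_i\subset[-\frac12,\frac12]^d$ of positive measure such that
\[
\sup_{k\le-i}A_{2^k}\one_{E_i}>\alpha_i\ \text{ on }X_i,\qquad
|X_i|\ge c\alpha_i^{-1}\phi(\lambda_i)|E_i|.
\]
For each $i$ choose $\lceil|X_i|^{-1}\rceil$ vectors uniformly from $[-1,2]^d$,
all choices being independent. Let $E_i'$ and $X_i'$ be the unions of the
corresponding translates of $E_i$ and $X_i$. Then
\[
\lambda_i\Psi(\lambda_i)|E_i'|
\le2\lambda_i\Psi(\lambda_i)|E_i|/|X_i|\le Ci2^{-i}.
\]
Almost every point lies in only finitely many $E_i'$, so
$f=\sup_i\lambda_i\one_{E_i'}$ satisfies $\int f\Psi(f)\le C\sum_i i2^{-i}<\infty$.
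On $X_i'$ we have $\sup_{k\le-i}A_{2^k}f>i$.

For fixed $x\in[0,1]^d$ the events $x\in X_i'$ are independent, and each has
probability at least $1-\exp(-3^{-d})$. By the Borel--Cantelli lemma and Fubini's
theorem, the vectors can be chosen so that almost every such $x$ lies in
infinitely many $X_i'$.
\end{proof}

\section{Construction of concentrated densities}\label{sec:construction}

\subsection{A family of lines.}
We use a form of the Perron tree; compare Keich \cite{keich}.
For an integer $t\ge2$ and $\eps\in\{0,1\}^t$, define
\[
p_\eps(\tau)=\sum_{j=1}^t\eps_j2^{-j}(\tau-a_j),\qquad a_j=-2+6j/t,
\]
and let
\[
H(\tau)=2^{-t}\,\#\{(\eps,\eps'):\eps\ne\eps',\
|p_\eps(\tau)-p_{\eps'}(\tau)|\le2^{-t}\}.
\]

\begin{lemma}\label{lemma:lines}
If $|\tau|\le1$, the numbers $p_\eps(\tau)$ can be covered by $C2^t/t$ intervals
of length $2^{-t}$. Furthermore,
\begin{equation}\label{Hbounds}
\int_\R H\le4t,\qquad\int_{|\tau|\ge6}H\le24.
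\end{equation}
\end{lemma}

\begin{proof}
Let $|\tau|\le1$ and $i=\lfloor(\tau+2)t/6\rfloor\le t/2$. The terms of
$p_\eps(\tau)$ with $j>i$ have total size at most
$\sum_{j>i}2^{-j}6(j-i)/t\le12\cdot2^{-i}/t$. The sum of the other terms takes at
most $2^i$ values. Thus $2^i(C2^{t-i}/t+1)\le C2^t/t$ intervals suffice.

Suppose that $\eps,\eps'$ first differ at the index $j$. Then
\[
p_\eps(\tau)-p_{\eps'}(\tau)=b(\tau-a_j)+b',\qquad|b'|\le12\cdot2^{-j}/t,
\]
where $b=\sum_i(\eps_i-\eps_i')2^{-i}$. Write $|b|=r2^{-t}$, where $r$ is an
integer with $1\le r\le2^{t-j+1}$. For given $j$ and $r$ there are at most $2^jr$
ordered pairs, because $\sum\eps_i2^{-i}$ and $\sum\eps_i'2^{-i}$ lie in opposite
halves of one of $2^{j-1}$ dyadic intervals. Each pair is counted in $H(\tau)$ for
$\tau$ in an interval of length $2/r$. So each $(j,r)$ contributes at most
$2^{j+1-t}$ to $\int H$, which gives the first bound.

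If the pair is counted for some $|\tau|\ge6$, then $2|b|\le|b'|+2^{-t}\le|b'|+|b|$.
This forces $r\le12\cdot2^{t-j}/t$, which gives the second bound.
\end{proof}

Let $n_k$ be the number of $\eps$ with $p_\eps(\tau)\in2^{-t}[k,k+1)$. Then
$\sum_k n_k^2\le2^t(1+H(\tau))$. By Cauchy--Schwarz, at least $2^t/(1+H(\tau))$ of
the $n_k$ are nonzero, and for every $r\ge1$,
\begin{equation}\label{closepairs}
\#\{(\eps,\eps'):|p_\eps(\tau)-p_{\eps'}(\tau)|\le r2^{-t}\}
\le Cr2^t(1+H(\tau)).
\end{equation}

\subsection{Slabs of directions.}
The lines $p_\eps$ will produce concentration for all directions in a slab.
When $d\ge3$, a slab need not stay inside $U$. We therefore use many slabs, which
fill a fixed fraction of a small cube but have little measure outside it.
This is a finite version of a phenomenon which goes back to Nikodym and
Davies \cite{davies}.

\begin{lemma}\label{lemma:slabs}
Let $A\ge2$ and $B=[-16,16]^n$. There are $m\le2^{CA^d}$ affine functions
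\[
\ell_i(\theta)=\theta_n-q_i(\theta_1,\dots,\theta_{n-1}),\qquad1\le i\le m,
\]
with coefficients bounded by $C$, such that
\[
\Big|B\cap\bigcup_i\{|\ell_i|\le1/m\}\Big|\ge c,\qquad
\Big|\big([-A,A]^n\setminus B\big)\cap\bigcup_i\{|\ell_i|\le6/m\}\Big|\le C/A.
\]
\end{lemma}

\begin{proof}
For $n=1$ take $m=1$ and $\ell_1=\theta_1$. For $n\ge2$ let $t=\lceil A^d\rceil$
and $m=2^{(n-1)t}$. The function
\[
\tilde p_\eps(\tau)=\tau p_\eps(1/\tau)=\sum_j\eps_j2^{-j}(1-a_j\tau)
\]
is affine, and $|\tilde p_\eps(\tau)|\le1+4|\tau|$. Let the $q_i$ be the $m$
functions
\begin{equation}\label{qdef}
\sum_{k=1}^{n-1}2^{-(k-1)t}\,\tilde p_{\eps^k}(\theta_k),
\qquad\eps^1,\dots,\eps^{n-1}\in\{0,1\}^t.
\end{equation}
Write $\theta'=(\theta_1,\dots,\theta_{n-1})$. If $\theta'\in[-1,1]^{n-1}$ then
$|q_i(\theta')|\le10$, so over such $\theta'$ all the slabs lie in $B$.

Suppose instead that $\theta'\in[-A,A]^{n-1}$ and $|\theta_k|>1$ for some $k$.
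In \eqref{qdef}, the sum of the terms before the $k$-th takes at most
$2^{(k-1)t}$ values. By Lemma~\ref{lemma:lines}, the values of the $k$-th term are
covered by $C2^t/t$ intervals of length $A2^{-kt}$. The later terms, and the
number $6/m$, are $O(A2^{-kt})$. So the section of
$\bigcup_i\{|\ell_i|\le6/m\}$ over $\theta'$ has length $O(A/t)$.
Integration in $\theta'$ gives the upper bound.

Let $G\subset[\frac17,\frac16]$ be the set of $\tau$ for which $H(1/\tau)\le48$.
By \eqref{Hbounds}, $|G|\ge c$. For $\tau\in G$ the numbers $p_\eps(1/\tau)$ meet
at least $2^t/49$ dyadic intervals of length $2^{-t}$. Hence we can select $c2^t$
of the numbers $\tilde p_\eps(\tau)$ which are separated by $30\cdot2^{-t}$.

Given $\theta'\in G^{n-1}$, use only these selected numbers in \eqref{qdef}.
Two of the resulting sums which first differ in the $k$-th term are at distance at
least $(30-20)2^{-kt}\ge10/m$. There are at least $cm$ such sums. So the section of
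$\bigcup_i\{|\ell_i|\le1/m\}$ over $\theta'$ has length at least $c$, which gives
the lower bound.
\end{proof}

\subsection{Transference from lines to spheres.}
Let $\theta(v)=v/\sqrt{1-|v|^2}$, so that
\[ \omega(v)=\sqrt{1-|v|^2}\,(\theta(v),1). \]
We have $|v|\le\frac14$ on $D$, and $\theta(D)\subset[0,1]^n$. The map $\theta$ is
bi-Lipschitz for $|v|\le\frac12$, and its inverse is $1$-Lipschitz.

Let $\ell(\theta)=(\theta,1)\cdot\xi$ be an affine function with $|\xi|\le C$, and
let $0<h\le1$. Write $p_\eps(\tau)=\beta_\eps\tau+\gamma_\eps$, and set
$z_\eps=\beta_\eps\xi+h\gamma_\eps e_d$, where $e_d=(0,\dots,0,1)$.
Then $|z_\eps|\le C$ and
\begin{equation}\label{projection}
z_\eps\cdot\omega(v)=h\sqrt{1-|v|^2}\;p_\eps(\tau(v)),
\qquad\tau(v)=\ell(\theta(v))/h.
\end{equation}
Let $\delta\le h2^{-t}$ be small, and put $\rho=\delta h2^{-t}$, so that
$\delta^2\le\rho\le\delta$. Fix a Lipschitz density $\psi$, and define
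\begin{equation}\label{udef}
u(y)=2^{-t}\sum_\eps\rho^{-d}\psi\big((y-\delta z_\eps)/\rho\big).
\end{equation}
This density is supported in $B(0,C\delta)$ and is $C\delta^{-2d-2}$-Lipschitz.

\begin{lemma}\label{lemma:spheres}
Let $s\ge8$, and let $Y\subset D$ be measurable. Then
\begin{equation}\label{uenergy}
\|T_s^Yu\|_2^2\le\frac C{s^n\delta h}\int_Y\big(1+H(\tau(v))\big)\,dv.
\end{equation}
If $|\tau(v)|\le1$ on $Y$, and $Y^+$ denotes the $C\delta$-neighborhood of $Y$,
then
\begin{equation}\label{usupport}
\Big|\bigcup_\eps B(\delta z_\eps,2\rho)+s\omega(Y)\Big|
\le Cs^n\delta ht^{-1}|Y^+|.
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
\|T_s^Yu\|_2^2=\int_Y\int u(y)\,T_s^Yu(y+s\omega(v))\,dy\,dv.
\]
Let $y\in B(\delta z_\eps,\rho)$. Suppose that the sphere of radius $s$ about
$y+s\omega(v)$ contains a point $\tilde y\in B(\delta z_{\eps'},\rho)$. Then
\[ 2s(\tilde y-y)\cdot\omega(v)=|\tilde y-y|^2\le C\rho. \]
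By \eqref{projection}, $|p_\eps(\tau(v))-p_{\eps'}(\tau(v))|\le C2^{-t}$.
Each such $\eps'$ contributes at most
$C2^{-t}\rho^{-d}(\rho/s)^n=C/(s^n\delta h)$ to $T_s^Yu(y+s\omega(v))$.
Averaging over $\eps$ and using \eqref{closepairs} proves \eqref{uenergy}.

For \eqref{usupport}, consider $x=y+s\omega(v)$ with $v\in Y$ and
$|y-\delta z_\eps|\le2\rho$. Then $x=|x|\omega(\tilde v)$ with
$|\tilde v-v|\le C\delta$, and
\[ |x|=s+\delta z_\eps\cdot\omega(v)+O(\rho). \]
For a given $\tilde v\in Y^+$, fix one $v_0\in Y$ within $C\delta$ of $\tilde v$.
Replacing $v$ by $v_0$ in the last formula causes an error
$O(\delta^2)=O(\rho)$. By \eqref{projection} and Lemma~\ref{lemma:lines}, the
possible values of $|x|$ therefore lie in a set of length at most
$C\rho2^t/t=C\delta h/t$. Integrate in polar coordinates.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:concentrate}.}
Let $\eta=1/(40n\Lambda)$. For each dyadic cube $J\subset U$ of side $1/\Lambda$,
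let $\theta_J$ be the image of its center under $\theta$. Then
$B_J=\theta_J+\eta B$ is contained in $\theta(J)$.
Apply Lemma~\ref{lemma:slabs} with $A=1/\eta$, and put $h=\eta/m$.

List all pairs $(J,i)$, and number them $\kappa=1,\dots,S$, so that
$S\le\Lambda^nm$. If $\kappa$ corresponds to $(J,i)$, write
\[
\ell^\kappa(\theta)=\eta\,\ell_i\big((\theta-\theta_J)/\eta\big),\qquad
\tau_\kappa(v)=\ell^\kappa(\theta(v))/h,\qquad
D_\kappa=\theta^{-1}(B_J)\subset U.
\]
The coefficients of $\ell^\kappa$ are bounded by $C$. Define
\[
Y_\kappa=\{v\in D_\kappa:|\tau_\kappa(v)|\le1\},\qquad
V=\bigcup_\kappa Y_\kappa,\qquad
W=\bigcup_\kappa\{v\in D\setminus D_\kappa:|\tau_\kappa(v)|\le6\}.
\]
Lemma~\ref{lemma:slabs} shows that $|V|\ge c|U|$ and $|W|\le C/\Lambda$.

We treat the slabs one at a time. Set
\[
t=\Lambda^{n+3}m,\qquad\delta_0=h2^{-t},\qquad
\delta_\kappa=\delta_{\kappa-1}^{2d+4},\qquad
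N_\kappa=\Big\lceil\frac t{\Gamma\delta_\kappa h}\Big\rceil.
\]
The number inside the ceiling exceeds $1$. Let $u_\kappa$ be the density
\eqref{udef} formed from $\ell^\kappa,h,t,\delta_\kappa$, and let
$\rho_\kappa=\delta_\kappa\delta_0$.

Start with $G_0=f$. Given $G_{\kappa-1}$, draw $N_\kappa$ independent points
$y_{\kappa,j}$ with density $G_{\kappa-1}$, and put
\[
G_\kappa=N_\kappa^{-1}\sum_{j=1}^{N_\kappa}u_\kappa(\cdot-y_{\kappa,j}).
\]
We claim that $g=G_S$ has the required properties.

Each of $m,t,S$ is at most $2^{\Lambda^C}$. Hence $g$ has Lipschitz constant at
most
\[ C\delta_S^{-2d-2}\le\exp_3(\Lambda^C)\le\exp_4(\Lambda). \]
The support of $g$ lies within
$C\sum_{\kappa'>\kappa}\delta_{\kappa'}\le\delta_\kappa^2$ of the support of
$G_\kappa$. For $\kappa=0$ this distance is at most $1/\Lambda$.
For $\kappa\ge1$ it is at most $\rho_\kappa$, so \eqref{usupport} applies to each
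of the $N_\kappa$ translates. Since $|Y_\kappa^+|\le Ch\eta^{n-1}=C\eta^n/m$,
\[
|\{T_s^{Y_\kappa}g>0\}|
\le CN_\kappa s^n\delta_\kappa ht^{-1}\frac{\eta^n}m
\le C\frac{s^n}\Gamma\frac{\eta^n}m.
\]
Summing over $\kappa$ proves \eqref{support}, because $S\eta^n/m\le1$.

Now let $Y\subset D\setminus W$. Write
\begin{equation}\label{martingale}
g-f=\sum_\kappa(G_\kappa-G_{\kappa-1}*u_\kappa)
+\sum_\kappa(G_{\kappa-1}*u_\kappa-G_{\kappa-1}).
\end{equation}
Each $G_{\kappa-1}$, including $G_0$, is $C\delta_{\kappa-1}^{-2d-2}$-Lipschitz.
So the second sum has $L^2$ norm at most $C\delta_0^2\le\Lambda^{-n-1}$, and the
same is true after applying $T_s^Y$.

The terms of the first sum are martingale differences. Conditionally on the past,
the $\kappa$-th is the centered average of $N_\kappa$ independent translates of
$u_\kappa$. Orthogonality and \eqref{uenergy} give
\begin{align*}
\E\|T_s^Y(g-f)\|_2^2
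&\le2\Lambda^{-2n-2}+2\sum_\kappa N_\kappa^{-1}\|T_s^Yu_\kappa\|_2^2\\
&\le2\Lambda^{-2n-2}+\frac{C\Gamma}{ts^n}
\sum_\kappa\int_Y\big(1+H(\tau_\kappa(v))\big)\,dv.
\end{align*}
To estimate the integrals, pass to the coordinates $\theta$, integrate first in
$\theta_n$, and use \eqref{Hbounds}. On $Y\setminus D_\kappa$ we have
$|\tau_\kappa|>6$, so the integral over that set is at most $C$.
The integral of $H(\tau_\kappa)$ over $D_\kappa$ is at most
$Cth\eta^{n-1}=Ct\eta^n/m$, and this term is absent when $Y\cap U=\emptyset$.
Since $\Gamma S/t\le\Lambda^{-2}$ and $s\le\Lambda$, we conclude that
\[
\E\|T_s^Y(g-f)\|_2^2\le
\begin{cases}
C\Gamma s^{-n}&\text{for all }Y\subset D\setminus W,\\
C\Lambda^{-2}s^{-n}&\text{if also }Y\cap U=\emptyset.
\end{cases}
\]

The first case gives \eqref{energy}. For \eqref{protect}, apply the second case to
$Y=P\setminus W$, and use Cauchy--Schwarz on the shell of volume $Cs^n$.
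The set $P\cap W$ contributes at most $2|W|\le C/\Lambda$. \qed

\begin{remark}
The tower has a specific source. The set of directions which remains after one
stage has period finer than the smallest scale used in that stage. The next stage
then spends a separate scale on each of its slabs. There are $2^{nL-1}$ stages and
the gain is $cL$, which accounts for $\log\log^*$.
We do not know whether this rate is optimal.
\end{remark}

\begin{thebibliography}{9}

\bibitem{calderon}
C.~P.~Calder\'on,
{\em Lacunary spherical means},
Illinois J. Math. 23 (1979), 476--484.

\bibitem{christrough}
M.~Christ,
{\em Weak type $(1,1)$ bounds for rough operators},
Ann. of Math. (2) 128 (1988), 19--42.

\bibitem{christsparse}
\bysame,
{\em A weak type $(1,1)$ inequality for maximal averages over certain sparse sequences},
preprint, arXiv:1108.5664.

\bibitem{ck}
L.~Cladek and B.~Krause,
{\em Improved endpoint bounds for the lacunary spherical maximal operator},
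Anal. PDE 17 (2024).

\bibitem{davies}
R.~O.~Davies,
{\em On accessibility of plane sets and differentiation of functions of two real variables},
Proc. Cambridge Philos. Soc. 48 (1952), 215--232.

\bibitem{keich}
U.~Keich,
{\em On $L^p$ bounds for Kakeya maximal functions and the Minkowski dimension in $\R^2$},
Bull. London Math. Soc. 31 (1999), 213--221.

\bibitem{ll}
X.~Lai and S.~Liu,
{\em Failure of weak type $(1,1)$ for the lacunary spherical maximal operator},
preprint, arXiv:2612.26394.

\bibitem{stw}
A.~Seeger, T.~Tao and J.~Wright,
{\em Singular maximal functions and Radon transforms near $L^1$},
Amer. J. Math. 126 (2004), 607--647.

\bibitem{stein}
E.~M.~Stein,
{\em On limits of sequences of operators},
Ann. of Math. (2) 74 (1961), 140--170.

\end{thebibliography}
\end{document}
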